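\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\N{\mathcal N}
\newcommand\OO{\mathcal O}
\newcommand\g{\mathfrak g}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\ii{\mathbf i}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\ph{\varphi}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The orbit method for nonlinear flag manifolds}
\author{Claude}
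\date{Autonomous unpublished manuscript}

\begin{abstract}
Chains of symplectic submanifolds form infinite dimensional coadjoint orbits of the Hamiltonian group.
We quantize these orbits.
On a completion of each of them we construct a quasi-invariant measure for which every prequantum line bundle yields an irreducible unitary representation.
This representation determines the orbit as well as the bundle with its connection.
An analogous result holds for Weinstein's orbits of weighted Lagrangian submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension $2n$, and let $G$ be the universal covering group of the Hamiltonian group $\Ham(M)$.
A symplectic nonlinear flag is a chain $\N=(N_1\subset\cdots\subset N_r)$ of closed symplectic submanifolds of dimensions $2n_1<\cdots<2n_r<2n$.
Haller and Vizman \cite{HV04,HV20} have identified each connected component $\OO$ of the Fr\'echet manifold of such flags with a coadjoint orbit.
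In fact, every choice of nonzero real weights $c=(c_1,\dotsc,c_r)$ gives an identification of this kind, through the moment map
\begin{equation}\label{E:J}
\langle J_c(\N),f\rangle=\sum_{i=1}^rc_i\int_{N_i}f\om^{n_i}.
\end{equation}
According to the orbit method \cite{Ki04}, the prequantizable ones among these orbits should produce irreducible unitary representations of $G$, and different orbits should produce different representations.
We will prove both statements.

For $n_r=0$ the orbits are finite dimensional and the subject is classical.
It goes back to van Hove \cite{vH51}, and was developed for several groups of diffeomorphisms by Kirillov \cite{Ki81}, see also \cite{Ga10}.
Infinite configurations of points have been treated by Vershik, Gelfand and Graev \cite{VGG75} and by Ismagilov \cite{Is96}.
For orbits of the Hamiltonian group supported on submanifolds of positive dimension, prequantum bundles were constructed in \cite{We90,HV04,GBV19}, but we know of no irreducible representations attached to them.
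One first needs a measure on a space of submanifolds, a problem which also arises in the quantization of vortices \cite{GMS87}.

Quasi-invariant measures on groups of finitely differentiable diffeomorphisms are due to Shavgulidze \cite{Sh88,Sh97}.
The associated regular representations are studied in \cite{Ko94} for the interval and the circle, and in \cite{Lu99} more generally.
Representations induced with the help of such a measure appear in \cite{NV26} for a group built from $\Diff(S^1)$.
The existence of some quasi-invariant measure on a completion of $\OO$ can be extracted from Shavgulidze's theorem.
This leaves open whether the resulting representations are irreducible, and whether they distinguish the prequantum bundles.

Our result is as follows.
Suppose $n_r>0$ and fix $\ell\geq2$.
We complete $\OO$ by flags of class $C^\ell$ and equip the completion with an ergodic quasi-invariant probability measure of full support, which is independent of the weights.
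Every prequantum bundle $E$ of finite rank over the coadjoint orbit $J_c(\OO)$ extends to the completion.
Hence, the formula of Kostant and Souriau defines a continuous unitary representation $\pi_E$ on its square integrable sections.
Theorem~\ref{T:main} below computes all intertwining operators between these representations:
\[
\Hom_G(\pi_E,\pi_{E'})=
\begin{cases}
\{\text{parallel bundle maps }E\to E'\}&\text{over the same coadjoint orbit,}\\
0&\text{over different coadjoint orbits.}
\end{cases}
\]
In particular, isomorphism classes of prequantum line bundles over all these orbits inject into the unitary dual of $G$.
The orbits in question have no invariant polarization, see Remark~\ref{R:pol}.
Weinstein's orbits of weighted Lagrangian submanifolds \cite{We90} do have one, and Theorem~\ref{T:lag} treats their polarized quantization.
The measures depend on auxiliary choices, which we fix once for each orbit.
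We do not claim that the representations are independent of these choices, nor that they exhaust the unitary dual.

The measure is the law of a flag moved by an infinite product of independent elements of $G$, which has three ingredients.
Small random flows of rapidly increasing frequency make the law quasi-invariant.
Here we combine the iteration of Nash and Moser \cite{Ha82} with an elementary version of Girsanov's change of variables.
Small ridges along the lower strata allow us to read off the flag from its top stratum.
The top stratum is visible in the representation through the vectors fixed by subgroups of small support, a device familiar from \cite{VGG75,Is96}.
Finally, random steps in the isotropy group force measurable equivariant bundle maps to be parallel.
The martingale argument for this is modeled on the ergodicity properties of Poisson boundaries \cite{Ka03}.

We construct the measure in Section~\ref{S:measure} and bound the spaces of intertwining operators in Section~\ref{S:induced}.
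Both sections apply to arbitrary nonlinear flags.
Coadjoint orbits enter in Section~\ref{S:orbits}, where the two theorems above are proved.

\section{Quasi-invariant measures on nonlinear flags}\label{S:measure}

In this section and the next, $\N=(N_1,\dotsc,N_r)$ is a chain of nonempty closed smooth submanifolds of $M$, not necessarily symplectic, with dimensions $d_1<\cdots<d_r$ and $0<d_r<2n$.
Its isotropy group in $G$ is denoted by $H$.

Fix $\ell\geq2$, and let $\Ham^\ell(M)$ be the closure of $\Ham(M)$ in the Polish group $\Diff^\ell(M)$ of $C^\ell$ diffeomorphisms.
We call
\[
X:=\Ham^\ell(M)\cdot\N
\]
the \emph{completed orbit} of $\N$.
With the quotient topology this is a Polish space on which $G$ acts continuously, and $G\cdot\N$ is dense in it.
Two completed orbits are either equal or disjoint.
Proposition~\ref{P:mu} will provide a quasi-invariant measure on $X$, and Proposition~\ref{P:read} will show that a typical flag is determined by its top stratum.

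\subsection{Background on Hamiltonian diffeomorphisms}

We identify the Lie algebra of $G$ with the space $\g$ of smooth functions of mean zero, via $i_{X_f}\om=df$.
Then $g\exp(f)g^{-1}=\exp(f\circ g^{-1})$.
An element of $G$ and the underlying diffeomorphism are denoted by the same letter.

Fix a Riemannian metric compatible with $\om$, and write $\|F\|_m=\max_{j\leq m}\sup|\nabla^jF|$.
Fix also an embedding $\iota=(\iota_1,\dotsc,\iota_q)\colon M\to\R^q$, by which vector fields become $\R^q$ valued functions.
For a diffeomorphism $\ph$ we put
\[
\delta\ph:=\iota\circ\ph-\iota,\qquad|\ph|_m:=\|\delta\ph\|_m.
\]
For $\La\geq1$ let $V(\La)\subset\g$ be the span of the eigenfunctions of the Laplacian with eigenvalue in $(0,\La^2]$, and let $\Pi_\La$ be the $L^2$ orthogonal projection onto it.

\begin{lemma}\label{L:est}
For every $m\geq1$ there is a constant $C$ with the following properties.
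\begin{enumerate}[(a)]
\item\label{I:comp}
If $|\ph|_1,|\psi|_1\leq1$, then $\|F\circ\ph\|_m\leq C(\|F\|_m+\|F\|_1|\ph|_m)$,
\[
|\ph\psi|_m\leq C(|\ph|_m+|\psi|_m),\qquad
\|\delta(\ph\psi)-\delta\ph-\delta\psi\|_0\leq C|\ph|_1|\psi|_0.
\]
\item\label{I:exp}
If $\|f\|_2\leq1$, then $|\exp f|_m\leq C\|f\|_{m+1}$ and $\|\delta(\exp f)-X_f\|_0\leq C\|f\|_2^2$.
\item\label{I:prod}
If $\sum_j\|f_j\|_{m+2}\leq1$, then the products $Q_j=\exp f_1\cdots\exp f_j$ converge in $\Diff^m(M)$, and $|Q_j|_m\leq C\sum_t\|f_t\|_{m+1}$.
\item\label{I:spec}
We have $\dim V(\La)\leq C\La^{2n}$, and $\|f\|_m\leq C\La^{m+n+1}\|f\|_{L^2}$ for $f\in V(\La)$.
If $m\geq n+2$, then $\|f-\Pi_\La f\|_1\leq C\La^{n+2-m}\|f\|_m$ for all $f\in\g$.
\item\label{I:log}
On a $C^1$ neighborhood of the identity in $\Ham(M)$ there is a map $\ph\mapsto f_\ph\in\g$, independent of $m$ and continuous for the $C^\infty$ topologies, such that
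\[
\|f_\ph\|_m\leq C|\ph|_m,\qquad\|\delta\ph-X_{f_\ph}\|_0\leq C|\ph|_1^2.
\]
\end{enumerate}
\end{lemma}

Parts (\ref{I:comp}) and (\ref{I:exp}) are the usual tame estimates for compositions and flows, cf.\ \cite[Part~II]{Ha82}.
Part (\ref{I:spec}) follows from Weyl's law and the Sobolev inequality.
For (\ref{I:prod}), Gronwall's inequality shows that pullback by $\exp(\pm f)$ has norm at most $e^{C\|f\|_{m+2}}$ on $C^m(M)$ and on $C^{m+1}(M)$.
Thus, the pullbacks by $Q_j^{\pm1}$ are uniformly bounded on these spaces.
Since $\|F\circ\exp f_j-F\|_m\leq C\|f_j\|_{m+1}\|F\|_{m+1}$, the increments of $\iota\circ Q_j^{\pm1}$ are $O(\|f_j\|_{m+1})$ in $C^m$, as required.
Part (\ref{I:log}) is proved in the appendix.

\subsection{A random infinite product}

We will use the constants
\[
\si:=10^{2n+4}+\ell,\qquad s_d:=\si+10^{d+1},\qquad m_d:=\si+5\cdot10^{d+1},\qquad\La_j:=2^{(3/2)^j}.
\]
They depend only on $n$ and $\ell$, not on the flag.
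Note that $\La_{j+1}=\La_j^{3/2}$.
Let us define three sequences, indexed by all sufficiently large $j$.

\emph{Noise.}
Let $\eta_j$ be uniformly distributed in the closed $L^2$ ball $B_j\subset V(\La_j)$ of radius $\La_j^{-s_{2n}-n-1}$ about the origin.

\emph{Ridges.}
If $r=1$, put $p=1$ and $\beta_j=0$.
Otherwise put $p=(r-1)q$, and label the residue classes modulo $p$ by the pairs $(i,\lambda)$ with $1\leq i<r$ and $1\leq\lambda\leq q$.
Choose smooth functions $\rho_i$ which equal the squared distance from $N_i$ near $N_i$ and are positive elsewhere.
Choose a smooth function $\chi$ supported in $(-1,1)$ with $\chi=1$ near $0$.
If $j$ has label $(i,\lambda)$, we put
\[
\beta_j:=\La_j^{-s_{d_i}}\chi(\La_j^2\rho_i)\,\iota_\lambda+\text{const}\in\g.
\]

\emph{Steps in the isotropy group.}
Choose a dense sequence $h_1,h_2,\dotsc$ in $H$.
If $p\nmid j$, put $a_j=1$.
If $p\mid j$, let $a_j$ take the value $h_t$ with probability $2^{-t-1}$, for each $t\leq j$ such that the pullbacks by $h_t^{\pm1}$ have norm at most $j$ on $C^m(M)$ for all $m\leq9\si+1$.
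The remaining probability, which is at least $1/2$, is given to the value $1$.

We take all $\eta_j$ and $a_j$ to be independent.
The sample space is compact, being a product of balls and finite sets.
Put $\xi_j:=\eta_j+\beta_j$.
Since $|d\rho_i|\leq C/\La_j$ on the support of $\chi(\La_j^2\rho_i)$, we have
\begin{equation}\label{E:sizes}
\|\eta_j\|_m\leq C_m\La_j^{m-s_{2n}},\qquad\|\beta_j\|_m\leq C_m\La_j^{m-s_{d_i}}.
\end{equation}

Given a starting index $k$, which will be suppressed from the notation, we define
\[
A_j:=a_k\cdots a_j\in H,\qquad\xi_j':=\xi_j\circ A_{j-1}^{-1},\qquad
P_j:=\exp\xi_k'\cdots\exp\xi_j'\in G,
\]
with $A_{k-1}=P_{k-1}=1$.
Equivalently, $P_jA_j=\exp(\xi_k)a_k\cdots\exp(\xi_j)a_j$.
We write $\La_j^{o(1)}$ for a quantity that is $O(\La_j^\varepsilon)$ for every $\varepsilon>0$, uniformly in the sample and in $k$.
Examples are $C^j$ and $j!$.
For $m\leq9\si+1$, the pullbacks by $A_j^{\pm1}$ have norm at most $j!$ on $C^m(M)$, whence
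\begin{equation}\label{E:xi}
\|\xi_j'\|_m\leq\La_j^{m-\si+o(1)}.
\end{equation}

From now on $k\geq k_0$, where $k_0$ is fixed and so large that all constants in the estimates below are absorbed.
By Lemma~\ref{L:est}(\ref{I:prod}) we have $|P_j|_2\leq1$, and the limit
\[
Y_k:=\lim_{j\to\infty}P_j\in\Ham^\ell(M)
\]
exists uniformly in the sample.
Moreover, $Y_k\to\id$ uniformly as $k\to\infty$, and
\begin{equation}\label{E:rec}
Y_k=\exp(\xi_k)\,a_k\,Y_{k+1}\,a_k^{-1}.
\end{equation}
Let $\mu_k$ be the law of $Y_k\N$, a compactly supported probability measure on $X$.

\subsection{Quasi-invariance}

For probability measures on $X$ we write $\|\nu-\nu'\|=\sup_Z|\nu(Z)-\nu'(Z)|$, where $Z$ runs over the Borel sets.

\begin{proposition}\label{P:TV}
For each $k\geq k_0$ we have $\|g_*\mu_k-\mu_k\|\to0$ as $g\to1$ in $G$.
\end{proposition}

\begin{proof}
We will absorb $g$ into the product by shifting the noise.
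Suppose $|g|_{9\si}\leq\La_k^{-5\si/4}$.
For each sample we define errors $e_j\in\Ham(M)$ and shifts $b_j\in V(\La_j)$ recursively by $e_{k-1}:=g$ and
\[
b_j:=\Pi_{\La_j}(f_{e_{j-1}}\circ A_{j-1}),\qquad b_j':=b_j\circ A_{j-1}^{-1},\qquad
e_j:=\exp(-\xi_j'-b_j')\,e_{j-1}\exp(\xi_j').
\]
If $\tilde P_j$ is formed like $P_j$, with $\tilde\eta_j:=\eta_j+b_j$ in place of $\eta_j$, then
\begin{equation}\label{E:absorb}
gP_j=\tilde P_je_j.
\end{equation}
We claim that the recursion is well defined and that
\begin{equation}\label{E:ind}
|e_j|_1\leq\La_{j+1}^{-5\si/4},\qquad|e_j|_{9\si}\leq\La_j^{9\si}.
\end{equation}

This is true for $j=k-1$.
Assume it for $j-1$, and write $\La=\La_j$ and $f=f_{e_{j-1}}$.
As $A_{j-1}$ preserves the volume, Lemma~\ref{L:est}(\ref{I:log}) gives
\begin{equation}\label{E:b}
\|b_j\|_{L^2}\leq C\La^{-5\si/4},\qquad\|f\|_{9\si}\leq C\La^{6\si}.
\end{equation}
By Lemma~\ref{L:est}(\ref{I:spec}), the function $b_j'$ therefore obeys the same bounds \eqref{E:xi} as $\xi_j'$, and
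\[
\|f-b_j'\|_1\leq\La^{n+2-9\si+o(1)}\|f\|_{9\si}\leq\La^{-2\si}.
\]
The three factors of $e_j$ satisfy $|\cdot|_1\leq\La^{2-\si+o(1)}$.
Hence, parts (\ref{I:comp}), (\ref{I:exp}) and (\ref{I:log}) of the lemma yield
\[
\delta e_j=-X_{\xi_j'+b_j'}+X_f+X_{\xi_j'}+O(\La^{4-2\si+o(1)})
\]
in the supremum norm, so that $|e_j|_0\leq\La^{5-2\si}$.
They also yield
\[
|e_j|_{9\si}\leq C\La^{6\si}+\La^{8\si+1+o(1)}\leq\La^{9\si}.
\]
By interpolation,
\[
|e_j|_1\leq C|e_j|_0^{1-1/(9\si)}|e_j|_{9\si}^{1/(9\si)}\leq C\La^{7-2\si}\leq\La^{-15\si/8}=\La_{j+1}^{-5\si/4}.
\]
This proves \eqref{E:ind}.

Call a sample \emph{good} if $\tilde\eta_j\in B_j$ for all $j\geq k$.
For a good sample, \eqref{E:absorb} and \eqref{E:ind} give $gY_k(\eta,a)=Y_k(\tilde\eta,a)$.
Observe that $b_j$ does not depend on $\eta_j,\eta_{j+1},\dotsc$.
Let $\Phi\geq0$ be a Borel function of the coordinates with index at most $j$.
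Integrating out $\eta_j,\dotsc,\eta_k$ in this order, and using the translation invariance of Lebesgue measure, we find
\[
\EE\bigl[\Phi(\tilde\eta,a)1_{\text{good}}\bigr]\leq\EE\bigl[\Phi(\eta,a)\bigr].
\]
By the monotone class theorem this extends to all Borel functions $\Phi\geq0$.
Thus, $g_*\mu_k(Z)\leq\mu_k(Z)+\PP(\text{not good})$ for every Borel set $Z$.

A uniformly distributed point in a ball of radius $R$ and dimension $D$ leaves this ball under translation by $b$ with probability at most $D|b|/R$.
Consequently,
\[
\|g_*\mu_k-\mu_k\|\leq\sum_{j\geq k}\EE\Bigl[C\La_j^{s_{2n}+3n+1}\|b_j\|_{L^2}\Bigr].
\]
By \eqref{E:b}, the expression in brackets is at most $\La_j^{-1}$.
For fixed $j$ and a fixed sample it tends to zero as $g\to1$, because the recursion is continuous in $g$ and $f_{\id}=0$.
Dominated convergence completes the proof.
\end{proof}

Choose a dense sequence $g_1,g_2,\dotsc$ in $G$, and define
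\begin{equation}\label{E:mu}
\mu:=\sum_{t\geq1}2^{-t}(g_t)_*\mu_{k_0}.
\end{equation}

\begin{proposition}\label{P:mu}
The measure $\mu$ has the following properties.
\begin{enumerate}[(a)]
\item\label{I:qi}
A Borel set is null for $\mu$ if and only if it is null for every $g_*\mu_{k_0}$, $g\in G$.
In particular, $\mu$ is quasi-invariant under $G$.
\item\label{I:ac}
Each $\mu_k$ is absolutely continuous with respect to $\mu$, and $\mu$ has full support.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{P:TV}, the function $g\mapsto g_*\mu_k(Z)$ is continuous on $G$ for each Borel set $Z$.
This gives (\ref{I:qi}).
By \eqref{E:rec} we have $\mu_k=\EE[(\exp(\xi_k)a_k)_*\mu_{k+1}]$.
The element $\exp\beta_k$ lies in the support of the law of $\exp(\xi_k)a_k$, so the same continuity shows $(\exp\beta_k)_*\mu_{k+1}\ll\mu_k$.
Inductively, $\mu_k\ll\mu$ for all $k$.
Since $Y_k\N\to\N$ uniformly, the support of $\mu$ contains $\N$.
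Being closed and invariant, it is all of $X$.
\end{proof}

\subsection{Recovering a flag from its top stratum}

For a $C^1$ submanifold $Z\subset M$, let $\Sing_m(Z)$ be the set of points near which $Z$ fails to be a $C^m$ submanifold.
For a flag $\N'$, let $N'_{(d)}$ be the union of those $N_i'$ with $i<r$ that have dimension at most $d$.

\begin{proposition}\label{P:read}
The measure $\mu$ is carried by a $\si$-compact set $X_0\subset X$ of flags $\N'$ satisfying
\begin{equation}\label{E:read}
\Sing_{m_d}(N_r')=N'_{(d)},\qquad0\leq d\leq2n-2.
\end{equation}
\end{proposition}

Thus, a flag in $X_0$ consists of the distinct nonempty sets among the $\Sing_{m_d}(N_r')$, followed by $N_r'$.
This rule does not refer to $\N$, nor even to its length.

\begin{proof}
Condition \eqref{E:read} is $G$ invariant.
So it suffices to verify it for $Y\N$, where $Y=Y_{k_0}$ and the sample is arbitrary.
Put $T_j:=P_{j-1}^{-1}Y=\exp\xi_j'\exp\xi_{j+1}'\cdots$.

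Let $x\notin N_{(d)}$.
Since $A_{j-1}$ preserves the flag, the ridges along strata of dimension at most $d$ contribute vector fields supported within distance $\La_j^{-1+o(1)}$ of $N_{(d)}$.
For large $j$, the flows that constitute $T_j$ move points by an arbitrarily small total amount.
Hence, these ridges may be deleted from $T_j$ without changing it near $x$.
What remains is summable in $C^{m_d+2}$, by \eqref{E:sizes} and because $s_{d+1}>m_d+2$.
By Lemma~\ref{L:est}(\ref{I:prod}), the map $Y$ is of class $C^{m_d}$ near $x$.
This proves the inclusion $\subseteq$ in \eqref{E:read}.

For the opposite inclusion, let $i<r$, $x\in N_i$, $m=m_{d_i}$ and $s=s_{d_i}$.
Assume that $Y(N_r)$ is of class $C^m$ near $Y(x)$.
Then there is $F\in C^m(M)$ which vanishes on $Y(N_r)$ near $Y(x)$ and has $\vartheta:=d_x(F\circ Y)\neq0$.
Consider a large $j$ with label $(i,\lambda)$, and put
\[
\La=\La_j,\qquad A=A_{j-1},\qquad F_j=F\circ P_{j-1},\qquad\beta'=\beta_j\circ A^{-1}.
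\]
The function $F_j\circ T_j=F\circ Y$ vanishes on $N_r$ near $x$.
From \eqref{E:xi} and Lemma~\ref{L:est} we get inductively $|P_t|_m\leq\La_t^{m+1-\si+o(1)}$.
As $m-\si=5(s-\si)$, this gives
\begin{equation}\label{E:Fj}
\|F_j\|_2\leq C,\qquad\|F_j\|_m\leq\La^{\frac23(m+1-\si)+o(1)}\leq\La^{m-s-2}.
\end{equation}
Together with \eqref{E:sizes}, the same lemma gives
\begin{equation}\label{E:Tj}
|T_j|_1\leq\La^{2-\si+o(1)},\qquad\|\delta T_j-X_{\beta'}\|_0\leq\La^{-s-1}.
\end{equation}
Indeed, the noise contributes $\La^{1-s_{2n}+o(1)}$ to the second expression, the quadratic terms contribute $\La^{4-2\si+o(1)}$, and $T_{j+1}$ contributes $\La^{3-3\si/2+o(1)}$.

Let $\gamma$ be a unit speed geodesic of $N_r$ which starts at $A^{-1}(x)$ orthogonally to $N_i$.
Consider the points $x_\tau:=A(\gamma(3\tau/\La))\in N_r$ for $\tau=0,\dotsc,m$.
They tend to $x=x_0$ as $j\to\infty$.
The vector field $X_{\beta'}$ vanishes at $x_1,\dotsc,x_m$, while
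\[
X_{\beta'}(x)=\La^{-s}v_\lambda,\qquad v_\lambda:=(A_*X_{\iota_\lambda})(x).
\]
Expanding the equation $F_j(T_j(x_\tau))=0$ by means of \eqref{E:Fj} and \eqref{E:Tj}, we obtain
\[
F_j(x_0)=-\La^{-s}dF_j(v_\lambda)+O(\La^{-s-1}),\qquad F_j(x_\tau)=O(\La^{-s-1})\quad(\tau\geq1).
\]
On the other hand, the finite difference $\sum_\tau(-1)^\tau\binom m\tau F_j(x_\tau)$ is bounded by
\[
C\La^{-m}\|F_j\circ A\|_m=O(\La^{-s-1}).
\]
Hence, $dF_j(v_\lambda)=O(\La^{-1})$.
Since $\vartheta-d_xF_j=O(|T_j|_1)$, we conclude $\vartheta(v_\lambda)=O(\La^{-1})$.

As $j$ runs from $tp+1$ to $tp+p$, the element $A$ stays the same and all values of $\lambda$ occur.
The fields $X_{\iota_\lambda}$ span every tangent space, and the derivative of $A^{-1}$ is bounded by $\La_{tp}^{o(1)}$.
Therefore, $|\vartheta|\leq\La_{tp}^{-1+o(1)}$ for all large $t$, contradicting $\vartheta\neq0$.
\end{proof}

\section{Induced representations}\label{S:induced}

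Equivariant vector bundles over $X$ now give unitary representations of $G$.
In Proposition~\ref{P:support} we will recover the top stratum from the representation.
Combined with Proposition~\ref{P:read}, this reduces the study of intertwining operators to that of measurable bundle maps, which is carried out in Theorem~\ref{T:hom}.

\subsection{Admissible bundles}

Let $E\to X$ be a topological Hermitian vector bundle of finite rank, with a continuous unitary action of $G$ covering the action on $X$.
We call $E$ \emph{admissible} if it meets two further conditions.
\begin{enumerate}[({A}1)]
\item
If $f\in\g$ vanishes near $N_r'$, then $\exp f$ acts trivially on the fiber $E_{\N'}$.
\item
Every point of $X$ has a neighborhood $W$, a unitary trivialization over $W$, and a constant $C$ with the following property.
Whenever $\exp(tf)\N'\in W$ for $0\leq t\leq1$, the action of $\exp f$ on $E_{\N'}$ is given by a matrix within distance $C\|f\|_1$ of the identity.
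\end{enumerate}
On the Hilbert space $L^2(X,\mu;E)$ of square integrable sections we define
\begin{equation}\label{E:pi}
(\pi_E(g)\psi)(\N'):=\Bigl(\frac{d(g_*\mu)}{d\mu}(\N')\Bigr)^{1/2}\,g\cdot\psi(g^{-1}\N').
\end{equation}

\begin{lemma}\label{L:cont}
The unitary representation $\pi_E$ is strongly continuous.
\end{lemma}

\begin{proof}
Consider the vectors $\psi_\nu:=(d\nu/d\mu)^{1/2}\psi$, where $\nu=(g_t)_*\mu_{k_0}$ for some $t$, and $\psi$ is a bounded continuous section.
They span a dense subspace, and $\pi_E(g)\psi_\nu=(g\cdot\psi)_{g_*\nu}$.
As $g\to1$, we have $g\cdot\psi\to\psi$ pointwise and boundedly.
Moreover, $\|g_*\nu-\nu\|\to0$ by Proposition~\ref{P:TV}, so the square roots of the densities converge in $L^2$.
\end{proof}

\subsection{Subgroups with small support}

For an open set $U\subseteq M$, let $G_U$ be the subgroup generated by all $\exp f$, where $f\in\g$ has compact support in $U$.

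\begin{proposition}\label{P:support}
A section in $L^2(X,\mu;E)$ is fixed by $G_U$ if and only if it vanishes almost everywhere on $\{\N':N_r'\cap U\neq\emptyset\}$.
\end{proposition}

\begin{proof}
The condition is sufficient by (A1).
If $\psi$ is fixed, then $\nu:=|\psi|^2\mu$ is a finite $G_U$ invariant measure.
Let $D$ be an open ball whose closure lies in a Darboux chart in $U$.
It suffices to show that $\nu$-almost no $N_r'$ meets $D$.

Let $\kappa(\N')$ be the supremum over $N_r'\cap D$ of the norm of the Euclidean second fundamental form of $N_r'$, taken to be zero if the intersection is empty.
Since $\ell\geq2$, this is a finite Borel function on $X$.
For $v\in\R^{2n}$, let $Z_v$ be the open set of flags for which there is $x\in N_r'\cap D$ with $v\notin T_xN_r'$ and $v\notin(T_xN_r')^\om$.
As $0<d_r<2n$, countably many of these sets cover all flags meeting $D$.

Cut off the Hamiltonian $\La^{-5/2}\sin(\La\om(v,x))$ outside a neighborhood of $\bar D$, and correct its mean elsewhere in $U$.
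For large $\La$ we obtain an element $g_\La\in G_U$ which on $D$ is the shear
\[
g_\La(x)=x+\La^{-3/2}\cos(\La\om(v,x))\,v.
\]
Let $\N'\in Z_v$, and choose a $C^2$ curve $\gamma$ in $N_r'$ with $\gamma(0)=x$ and $\om(v,\dot\gamma(0))\neq0$, where $x$ is as above.
There are $t_\La\to0$ with $\La\om(v,\gamma(t_\La))\in2\pi\Z$.
At $\gamma(t_\La)$ the derivative of $g_\La$ is the identity, and the acceleration of $g_\La\circ\gamma$ is
\[
\ddot\gamma-\La^{1/2}\om(v,\dot\gamma)^2\,v.
\]
Since $v$ is not tangent to $N_r'$ at $x$, we get $\kappa(g_\La\N')\to\infty$.
By Fatou's lemma and invariance,
\[
\nu(Z_v)\leq\liminf_{\La\to\infty}\nu(\kappa\circ g_\La>R)=\nu(\kappa>R)
\]
for every $R$.
Letting $R\to\infty$ gives $\nu(Z_v)=0$.
\end{proof}

\subsection{Intertwining operators}

We write $\Hom_G$ for the space of bounded intertwining operators.

\begin{theorem}\label{T:hom}
Let $E$ and $E'$ be admissible bundles over completed orbits, each orbit carrying a measure as in \eqref{E:mu}.
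\begin{enumerate}[(a)]
\item\label{I:disj}
If the two completed orbits are different, then $\Hom_G(\pi_E,\pi_{E'})=0$.
\item\label{I:inj}
If both bundles live over $(X,\mu)$, then there is a linear injection
\[
\Hom_G(\pi_E,\pi_{E'})\to\Hom_H(E_\N,E'_\N).
\]
\end{enumerate}
In particular, $\pi_E$ is irreducible if $H$ acts irreducibly on $E_\N$, and $\mu$ is ergodic.
\end{theorem}

\begin{proof}
Let $T$ be an intertwining operator.
It intertwines the orthogonal projections onto the $G_U$ fixed vectors, and Proposition~\ref{P:support} identifies these with multiplication operators.
The sets $\{Z:Z\cap U=\emptyset\}$ generate the Borel $\si$-algebra of the space of closed subsets of $M$.
Hence, $T$ intertwines multiplication by every bounded Borel function of the top stratum.

By Proposition~\ref{P:read}, the top strata of the sets $X_0$ belonging to different completed orbits form disjoint $\si$-compact sets.
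This proves (\ref{I:disj}).
In the situation of (\ref{I:inj}), the top stratum is a continuous injective function on $X_0$.
By the theorem of Lusin and Souslin \cite[Theorem~15.1]{Ke95}, it generates all Borel subsets of $X_0$.
Thus, $T$ intertwines the actions of $L^\infty(X,\mu)$, and is given by a bounded Borel section $\Psi$ of $\Hom(E,E')$.
For each $g\in G$ we have
\begin{equation}\label{E:equi}
\Psi(g\N')=g\,\Psi(\N')\,g^{-1}\qquad\text{for $\mu$-almost all $\N'$.}
\end{equation}

Next we lift $Y_k$ to the bundles.
We have $P_j=\exp(\xi_j'\circ P_{j-1}^{-1})P_{j-1}$, and the $C^1$ norms of these Hamiltonians are summable.
The trajectories $P_{j-1}\exp(t\xi_j')\N$, $0\leq t\leq1$, converge uniformly to $Y_k\N$.
By (A2), the maps $P_j\colon E_\N\to E_{P_j\N}$ therefore converge to a unitary map
\[
\hat Y_k\colon E_\N\to E_{Y_k\N},
\]
which is a Borel function of the sample.
The relation \eqref{E:rec} holds for these lifts too.
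Defining $\hat Y_k'$ for $E'$ in the same way, we put
\[
u_k:=(\hat Y_k')^{-1}\,\Psi(Y_k\N)\,\hat Y_k\in\mathcal V:=\Hom(E_\N,E'_\N).
\]
These random vectors are uniformly bounded, and $u_k$ depends only on the variables of index at least $k$.

The flag $Y_{k+1}\N$ is independent of $\exp(\xi_k)a_k$, and its law is absolutely continuous by Proposition~\ref{P:mu}(\ref{I:ac}).
By Fubini's theorem we may thus apply \eqref{E:equi} to this random pair.
With \eqref{E:rec} this gives, almost surely,
\begin{equation}\label{E:u}
u_k=\varrho(a_k)u_{k+1},
\end{equation}
where $\varrho$ is the continuous unitary representation of $H$ on $\mathcal V$ by conjugation.

Decompose $u_k=u_k^0+u_k^\perp$ according to $\mathcal V=\mathcal V^H\oplus\mathcal V^\perp$.
By \eqref{E:u}, the component $u_k^0$ does not depend on $k$.
By Kolmogorov's zero-one law it is almost surely a constant $u\in\mathcal V^H$.

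Since $\mathcal V^\perp$ is finite dimensional, finitely many elements $h_1,\dotsc,h_t$ have no common nonzero fixed vector in it.
For all large multiples $j$ of $p$, the variable $a_j$ takes each of the values $1,h_1,\dotsc,h_t$ with probability at least $2^{-t-1}$.
By strict convexity of the norm, $\EE\varrho(a_j)$ then has norm at most $1-\varepsilon$ on $\mathcal V^\perp$, with $\varepsilon>0$ independent of $j$.
Independence and \eqref{E:u} give
\[
\EE u_k^\perp=\EE\varrho(a_k)\cdots\EE\varrho(a_j)\,\EE u_{j+1}^\perp
\]
for all $j\geq k$, whence $\EE u_k^\perp=0$ for all $k$.
The conditional expectation of $u_{k_0}^\perp$ given the variables of index at most $j$ equals $\varrho(a_{k_0}\cdots a_j)\EE u_{j+1}^\perp=0$.
By martingale convergence, $u_{k_0}^\perp=0$.

We have shown that $u_{k_0}=u$ almost surely, and $u\in\mathcal V^H$ depends linearly on $T$.
If $u=0$, then $\Psi$ vanishes $\mu_{k_0}$-almost everywhere.
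By \eqref{E:equi} and \eqref{E:mu} it vanishes $\mu$-almost everywhere, so $T=0$.
This proves (\ref{I:inj}).
The last assertion follows from Schur's lemma, applied to $E$ and to the trivial line bundle.
\end{proof}

\section{Quantization of coadjoint orbits}\label{S:orbits}

To apply Theorem~\ref{T:hom} to coadjoint orbits we have to extend their prequantum bundles to admissible bundles, and to check that completion does not merge different orbits.
For symplectic flags this is done in Lemma~\ref{L:extend}.
The Lagrangian case is treated in the last subsection.

\subsection{Prequantum bundles over symplectic flags}

Let $\OO$ be a connected component of a manifold of symplectic nonlinear flags with dimensions $2n_1<\cdots<2n_r$, where $0<n_r<n$.
Each stratum is oriented by its Liouville form.
According to \cite[Proposition~4.4]{HV20} and its proof, $G$ acts transitively on $\OO$, and every smooth path in $\OO$ is traced out by a Hamiltonian isotopy.

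For weights $c\in(\R\setminus0)^r$, the map $J_c$ in \eqref{E:J} is an equivariant moment map for the form
\[
\Om_c(\zeta,\zeta')=\sum_{i=1}^r\frac{c_i}{n_i+1}\int_{N_i}i_{\zeta_i'}i_{\zeta_i}\om^{n_i+1}.
\]
The functional $J_c(\N)$ is a singular measure, known up to a multiple of $\om^n$.
The support of this measure is $N_r$, and its density on $N_r\setminus N_{r-1}$ is $c_r$.
Subtracting and repeating, we see that it determines both $\N$ and $c$.
As in \cite[Theorem~4.5]{HV20}, where all weights equal one, $J_c$ therefore identifies $(\OO,\Om_c)$ with a coadjoint orbit.
Different pairs $(\OO,c)$ give different coadjoint orbits.

A \emph{prequantum bundle} over this orbit is a Hermitian vector bundle $E\to\OO$ of finite positive rank with a unitary connection $\nabla$ of curvature $-2\pi\ii\,\Om_c\otimes\id$.
By \cite[Theorem~1]{HV04}, the transgression of a closed form with integral class is the curvature of a circle bundle.
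Hence, prequantum line bundles exist if $[\om]$ is integral and $c_i\in(n_i+1)\Z$ for all $i$.
In that case Donaldson's theorem \cite{Do96} provides flags of all dimensions.

The group $G$ acts on $(E,\nabla)$ by Kostant's formula \cite{Ko70}.
If $g_t$ is a path starting at $1$ with Hamiltonians $f_t\in\g$, then $g_1$ acts on $E_{\N'}$ by
\begin{equation}\label{E:Kostant}
\exp\Bigl(2\pi\ii\int_0^1\langle J_c(g_t\N'),f_t\rangle\,dt\Bigr)\cdot\bigl(\text{parallel transport along }g_t\N'\bigr).
\end{equation}
This is independent of the path.
Indeed, the integrand is a $1$-form on $G$ whose differential is the pullback of $-\Om_c$, so \eqref{E:Kostant} is the parallel transport of a flat connection over the simply connected group $G$.

For every component $\OO$ we choose, once and for all, a base point $\N$ and a measure $\mu$ on the completed orbit $X\supset\OO$ as in Section~\ref{S:measure}.

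\begin{lemma}\label{L:extend}
Different components have different completed orbits.
Every prequantum bundle over $\OO$ extends equivariantly to an admissible bundle over $X$.
For fixed weights, parallel bundle maps extend continuously.
\end{lemma}

\begin{proof}
Choose a tubular neighborhood of $N_r$.
A $C^1$ flag near $\N$ amounts to a small section of the normal bundle of $N_r$, together with a flag in $N_r$ near $(N_1,\dotsc,N_{r-1})$ obtained by projection.
Iterating this, we identify a $C^1$ neighborhood $W$ of $\N$ with a ball in the space of $C^1$ sections
\[
\prod_{i=1}^r\Gamma^1(TN_{i+1}|_{N_i}/TN_i),\qquad N_{r+1}:=M.
\]
Smooth flags correspond to smooth sections, and for them this is a chart of the flag manifold, cf.\ \cite[Proposition~2.6]{HV20}.
We take $W$ so small that it consists of symplectic flags.
Its smooth members form a convex set, hence belong to $\OO$.
If another component has the same completed orbit, then it meets $W$, and so equals $\OO$.

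For reasons of degree, $\om^{n_i+1}/(n_i+1)=d\alpha_i$ on a tubular neighborhood of $N_i$.
We shrink $W$ so that the strata of its members lie in compact subsets of these neighborhoods.
Then
\[
\theta_{\N'}(\zeta):=\sum_{i=1}^rc_i\int_{N_i'}i_{\zeta_i}\alpha_i
\]
is a primitive of $\Om_c$ on $W\cap\OO$, see \cite[Lemma~1]{HV04}.
As this set is convex, $E$ has a unitary trivialization over it in which $\nabla=d-2\pi\ii\theta$.
Translating by $g\in G$, we get trivializations over $gW\cap\OO$, with $\alpha_i$ replaced by $g_*\alpha_i$.
The sets $gW$ cover $X$, since $\Ham(M)$ is dense in $\Ham^\ell(M)$.

Let $\N'\in X\cap gW\cap g'W$.
The form $g_*'\alpha_i-g_*\alpha_i$ is closed of degree $2n_i+1$ near the $2n_i$-dimensional submanifold $N_i'$.
It therefore has a primitive $\gamma_i$ on a smaller neighborhood of $N_i'$.
The smooth flags in a small ball about $\N'$ form a connected set.
On this set, the transition function between the two trivializations is consequently a constant unitary matrix times
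\[
\N''\mapsto\exp\Bigl(2\pi\ii\sum_{i=1}^rc_i\int_{N_i''}\gamma_i\Bigr).
\]
This expression is continuous in the $C^1$ topology.
Thus, the transition functions extend continuously to $X$, and by density they still form a cocycle.
We obtain a bundle over $X$ on which each $g\in G$ acts continuously, because $g$ permutes the trivializations.

As long as $g_t\N'$ stays in $W$, the map \eqref{E:Kostant} is multiplication by
\[
\exp\Bigl(2\pi\ii\sum_{i=1}^rc_i\int_0^1\int_{g_tN_i'}\bigl(i_{X_{f_t}}\alpha_i+f_t\om^{n_i}\bigr)\,dt\Bigr).
\]
By continuity this formula holds on $W\cap X$, and similar formulas hold on the translates.
They give (A1) and (A2).
They also give joint continuity of the action, since elements of $G$ near $1$ are generated by small Hamiltonians.
Finally, a parallel bundle map is constant in each of these trivializations, so it extends.
\end{proof}

\subsection{The representations attached to symplectic flags}

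By Lemmas~\ref{L:cont} and~\ref{L:extend}, every prequantum bundle $E$ gives a strongly continuous unitary representation $\pi_E$ of $G$, defined by \eqref{E:pi} and \eqref{E:Kostant}.

\begin{theorem}\label{T:main}
Let $E$ and $E'$ be prequantum bundles over the coadjoint orbits $J_c(\OO)$ and $J_{c'}(\OO')$, whose top strata have positive dimension and codimension.
\begin{enumerate}[(a)]
\item\label{I:main:diff}
If the two coadjoint orbits are different, then $\Hom_G(\pi_E,\pi_{E'})=0$.
\item\label{I:main:same}
If they coincide, then the intertwining operators from $\pi_E$ to $\pi_{E'}$ are precisely the operators induced by parallel bundle maps $E\to E'$.
\end{enumerate}
In particular, $\pi_E$ is irreducible if and only if $E$ has no proper nonzero parallel subbundle, which is always the case for line bundles.
Moreover, $\pi_E$ and $\pi_{E'}$ are equivalent if and only if the coadjoint orbits coincide and $E\cong E'$ as Hermitian bundles with connection.
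\end{theorem}

\begin{proof}
If $\OO\neq\OO'$, the assertion follows from Lemma~\ref{L:extend} and Theorem~\ref{T:hom}(\ref{I:disj}).

Suppose $\OO=\OO'$ and $c\neq c'$, and let $i$ be the largest index with $c_i\neq c_i'$.
Take a function on $N_i$ which is supported off $N_{i-1}$ and has nonzero integral.
Extend it successively to $N_{i+1},\dotsc,N_r,M$, keeping the support off $N_{i-1}$, so that its derivative vanishes on the symplectic normal bundle at each step.
After correcting the mean away from $N_r$, we get $f\in\g$ such that $X_f$ is tangent to all strata and
\[
\langle J_c(\N)-J_{c'}(\N),f\rangle=(c_i-c_i')\int_{N_i}f\om^{n_i}\neq0.
\]
By \eqref{E:Kostant}, the subgroup $\exp(\R f)\subset H$ acts on $E_\N$ and on $E'_\N$ through two different characters.
Hence, $\Hom_H(E_\N,E'_\N)=0$, and Theorem~\ref{T:hom}(\ref{I:inj}) completes the proof of (\ref{I:main:diff}).

Now suppose $\OO=\OO'$ and $c=c'$.
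The scalar factors in \eqref{E:Kostant} are the same for both bundles, and every path in $\OO$ is traced out by an isotopy.
Therefore, a bundle map over $\OO$ is parallel if and only if it is equivariant.
By transitivity, the space of parallel maps is thus isomorphic to $\Hom_H(E_\N,E'_\N)$.
A parallel map has constant norm, and extends to $X$ by Lemma~\ref{L:extend}.
So this finite dimensional space injects into $\Hom_G(\pi_E,\pi_{E'})$.
By Theorem~\ref{T:hom}(\ref{I:inj}) the dimension of the latter is no larger, whence (\ref{I:main:same}).
The remaining assertions follow by applying (\ref{I:main:same}) to orthogonal projections and to unitary operators.
\end{proof}

If $\pi_E$ is irreducible, then the kernel of $G\to\Ham(M)$ acts by scalars, and we obtain an irreducible projective representation of $\Ham(M)$ itself.

\begin{remark}[Absence of polarizations]\label{R:pol}
The complexified tangent space of $\OO$ at $\N$ contains no $H$ invariant maximal isotropic subspace.
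To see this, use Darboux coordinates $(z,w)$ near a point $x\in N_r\setminus N_{r-1}$ in which $N_r=\{w=0\}$.
Consider Hamiltonians equal to $\phi(z)\lambda(w)^2$ near $N_r$, where $\phi$ is a bump function and $\lambda$ is linear.
Their flows lie in $H$.
They show that an invariant subspace containing $\zeta$ also contains $(0,\dotsc,0,\phi S\zeta_r)$ for every $S$ in the complex symplectic Lie algebra of the normal space.
If $\zeta_r(x)\neq0$, two such vectors pair nontrivially.
Hence, $\zeta_r=0$ on any invariant isotropic subspace, and such a subspace is never maximal.
As in van Hove's theorem for the orbit $M$, it is prequantization itself which is irreducible.
\end{remark}

\subsection{Weighted Lagrangian submanifolds}

Let $L\to M$ be a Hermitian line bundle with a unitary connection of curvature $-2\pi\ii\om$.
The group $G$ acts on $L$ by \eqref{E:Kostant}, applied to one-point flags.
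Let $N\subset M$ be a closed connected Lagrangian submanifold satisfying the Bohr--Sommerfeld condition, i.e., $L|_N$ has trivial holonomy.
Its orbit $\mathcal I=G\cdot N$ is called an isodrast.
The parallel sections of $L$ along $N'\in\mathcal I$ form a line $K_{N'}$, and these lines form an equivariant line bundle $K$.

The pairs consisting of $N'\in\mathcal I$ and a nowhere vanishing density on $N'$ of fixed total mass $c\in\Z\setminus0$ form a coadjoint orbit \cite{We90,GBV19}.
The fibers of its projection to $\mathcal I$ are the leaves of a real polarization, and its prequantum bundle is the pullback of $K^c$.
Geometric quantization therefore calls for sections of $K^c$ over the isodrast.
For each isodrast we fix a base point $N$ and a measure on its completed orbit $X$ as in Section~\ref{S:measure}.

\begin{theorem}\label{T:lag}
The bundle $K^c$ extends to an admissible bundle over $X$, and the associated unitary representation of $G$ is irreducible.
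Two representations obtained in this way are equivalent only if the isodrasts and the masses coincide.
\end{theorem}

\begin{proof}
Holonomy is continuous under $C^1$ convergence.
Hence, every $N'\in X$ is a Bohr--Sommerfeld Lagrangian, and $K_{N'}$ is defined as before.
To trivialize $K$ near $N'$, choose a small disk meeting $N'$ transversally in one point, choose a unitary frame of $L$ near this disk, and evaluate parallel sections at the intersection point.
The transition functions and the action of $G$ are continuous, being given by parallel transport in $L$.
Under $\exp f$, the intersection point moves by $O(\|f\|_1)$ and the phase changes by $O(\|f\|_1)$.
Sliding back to the disk along the Lagrangian changes the phase by $O(\|f\|_1)$ as well.
This gives (A2), and (A1) is clear.
Irreducibility now follows from Theorem~\ref{T:hom}.

A smooth Bohr--Sommerfeld Lagrangian which is $C^1$ close to $N$ is, in a Weinstein neighborhood, the graph of a small closed $1$-form with integral periods.
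This form is exact, so the Lagrangian belongs to $\mathcal I$.
Thus, different isodrasts have different completed orbits, and Theorem~\ref{T:hom}(\ref{I:disj}) applies.
If $f\in\g$ equals $1$ near $N$, then $\exp(tf)$ fixes $N$ and acts on $K_N^c$ by $e^{2\pi\ii ct}$.
By Theorem~\ref{T:hom}(\ref{I:inj}), different masses give inequivalent representations.
\end{proof}

\appendix
\section{Hamiltonian diffeomorphisms near the identity}

We supply the proof of Lemma~\ref{L:est}(\ref{I:log}), a quantitative form of a standard fact.
A diffeomorphism $\ph\in\Ham(M)$ with small $|\ph|_1$ can be written as $\ph(x)=\operatorname{Exp}_x(v(x))$, where $\operatorname{Exp}$ is the Riemannian exponential map and $\|v\|_m\leq C|\ph|_m$.
Put $\ph_t(x):=\operatorname{Exp}_x(tv(x))$, and define a $1$-form by
\[
\alpha(w):=\int_0^1\om\bigl(\partial_t\ph_t,T\ph_t\cdot w\bigr)\,dt.
\]
Then $d\alpha=\ph^*\om-\om=0$.
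The periods of $\alpha$ are the areas swept out by loops under $\ph_t$.

A Weinstein neighborhood of the diagonal provides a short symplectic isotopy from the identity to $\ph$.
It is homotopic to $\ph_t$ as a path of maps, so its flux is $[\alpha]$.
Since $\ph$ is Hamiltonian, $[\alpha]$ belongs to the flux group, which is discrete by Ono's theorem \cite{On06}.
Therefore, $\alpha$ is exact once $|\ph|_1$ is small enough.
Let $f_\ph\in\g$ be its primitive of mean zero, which depends continuously on $\ph$.

The form $\alpha$ is a smooth function of the $1$-jet of $v$ and vanishes for $v=0$.
Hence, the tame estimate for composition gives
\[
\|f_\ph\|_m\leq C\|\alpha\|_{m-1}\leq C|\ph|_m.
\]
Finally, $\alpha=i_v\om+O(|\ph|_1^2)$ and $\delta\ph=v+O(|\ph|_1^2)$ in the supremum norm.
This yields $\|\delta\ph-X_{f_\ph}\|_0\leq C|\ph|_1^2$.

\end{document}
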